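\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}\newtheorem{defn}{Definition}[section]

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathsf T}

\begin{document}

\title{Actions of countable groups extend to Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countable group embeds in a two-generator group with property (T) to which all of its measure-preserving actions on a standard atomless probability space extend, with no enlargement of the space. The same overgroup works for all actions on a countably infinite set and all unitary representations on $\ell^2$.
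\end{abstract}
\maketitle

\section{Introduction}

Schreier's problem \cite[Problem 111]{Scot} concerns large groups in which every countable subset lies in a finitely generated subgroup. Galvin \cite{Ga} proved that $\Sym(\N)$ is such a group and that two generators suffice, which is a version for actions of the Higman--Neumann--Neumann embedding theorem \cite{HNN}. Related results for homeomorphisms and diffeomorphisms appear in \cite{CF} and \cite{LM}. These arguments store the given elements on infinitely many disjoint copies of one region. An invariant probability measure forbids this, and we know of no published answer for the group $\Aut(X,\mu)$ of measure-preserving transformations of a standard atomless probability space.

A second embedding theorem, due to Delzant \cite{De} and Olshanskii \cite{Ol}, places every countable group in a group with Kazhdan's property (T); see \cite{CK} for a recent refinement. One may ask for a version of this theorem for actions as well. Coinduction gives an action of the overgroup, but on a larger space. The closest published result that we know is due to Chifan, Drimbe, and Ioana \cite[Theorem D]{CDI}: after a countable measure-preserving equivalence relation on $X$ is extended trivially to a product $X\times Y$, it lies in a relation whose von Neumann algebra has property (T). They leave open whether one can stay on $X$, even if only the orbits are to be recovered and only the relation is to have property (T).

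In this paper, we solve both problems at the level of the transformations themselves, and for all actions at once. Our main theorem (Theorem \ref{T:main}) embeds any countable group $\Gamma$ in a two-generator Kazhdan group $\widetilde\Gamma$ such that every homomorphism from $\Gamma$ to one of
\begin{align*}
\Aut(X,\mu),\qquad \Sym(\N),\qquad \U(\ell^2)
\end{align*}
extends to $\widetilde\Gamma$. If $\Gamma$ is finitely presented, then $\widetilde\Gamma$ can be taken finitely presented. In particular, Galvin's theorem holds for $\Aut(X,\mu)$, with a Kazhdan group as the two-generator subgroup (Corollary \ref{C:Galvin}). The construction also embeds the von Neumann algebra of any countable measure-preserving equivalence relation on $X$ in a property (T) factor with the same Cartan subalgebra (Corollary \ref{C:factor}). We make no claim that the extended actions are free.

The proof has three parts:
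\begin{enumerate}
\item a criterion for two Kazhdan groups to generate a Kazhdan group,
\item a factorization of any transformation into boundedly many involutions, each of which involves only two coordinates of a fixed product decomposition,
\item a way to store countably many such involutions in a single conjugate of one fixed Kazhdan group.
\end{enumerate}
The first part is a nearest point argument in the tradition of Shalom \cite{Sh2} and Mimura \cite{Mi}. The second has precedents for permutations in \cite{DNT} and \cite{Ab}. For measure-preserving maps it uses the idea, familiar from \cite{BC}, of computing with auxiliary variables whose initial values are arbitrary. The fixed Kazhdan group in the third part comes from the work of Ershov and Jaikin-Zapirain \cite{EJ} and Kassabov \cite{Ka}.

Section \ref{S:def} contains the definitions and their first consequences. Section \ref{S:main} carries out the three parts in order and closes with the theorem and its corollaries.

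\section{Definitions}\label{S:def}

We write $\N=\{0,1,2,\dots\}$ and $[a,b]=aba^{-1}b^{-1}$, and we count the identity as an involution. A \emph{Kazhdan group} is a countable group with property (T). Equivalently, each of its affine isometric actions on a real Hilbert space has a fixed point \cite[Theorem 2.12.4]{BHV}. Throughout, $n=120$; any large even number would do.

\begin{defn}\label{D:settings}
For a countably infinite set $J$, let $\F^{(J)}\subseteq \F^J$ be the group of finitely supported vectors. We treat three settings in parallel:
\begin{enumerate}
\item[(M)] $G(J)$ is the group of transformations of $\F^J$ preserving Haar measure, modulo null sets, and $G^0(J)=G(J)$;
\item[(P)] $G(J)=\Sym(\F^{(J)})$, and $G^0(J)$ is the stabilizer of $0$;
\item[(U)] $G(J)=\U(\ell^2(\F^{(J)}))$, and $G^0(J)$ is the stabilizer of $\delta_0$.
\end{enumerate}
Thus $G(J)$ and $G^0(J)$ are both copies of $\Aut(X,\mu)$, $\Sym(\N)$, or $\U(\ell^2)$, respectively. For infinite $J'\subseteq J$, we identify $g\in G(J')$ with $g\times\id$, or with $g\otimes 1$, in $G(J)$.
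\end{defn}

If $J$ is partitioned into infinite sets $J_c$ and $h_c\in G^0(J_c)$, then there is an element $\bigotimes_c h_c\in G^0(J)$ acting as $h_c$ on the coordinates in $J_c$. (In (P) and (U), this is where the base point is needed.) Call a matrix over $\F$ \emph{locally finite} if each row and each column has finitely many nonzero entries. Translations by $\F^{(J)}$ and units of the ring of locally finite $J\times J$ matrices define elements of $G(J)$ in all three settings. In particular, so does each permutation $\rho$ of $J$, and $\rho G(J')\rho^{-1}=G(\rho J')$.

\begin{defn}\label{D:adm}
Let $\Omega=\N^3$ and $I=\{1,\dots,n\}\times\Omega$. For $S\subseteq\{1,\dots,n\}$, put
\begin{align*}
I_S=S\times\Omega,\qquad G=G(I),\qquad G_S=G(I_S),\qquad G^0_S=G^0(I_S),
\end{align*}
with $G_\emptyset$ trivial. We abbreviate $G_{\{1,2\}}$ to $G_{12}$, and so on. The sets $I_{\{i\}}$ are the \emph{registers}, and $\Sym(n)$ acts on $I$ by permuting them. A \emph{column of type $m$} is a subset $\{(i,m,d)\}\times\N$ of $I$, which we identify with $\N$. Given a sequence $(h_m)_{m\in\N}$ in $G^0(\N)$, let $h\in G$ act as $h_m$ on every column of type $m$, for every $m$. Such an $h$ is called \emph{admissible}. It normalizes each $G_S$.
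\end{defn}

For a permutation $\rho$ of $I_{123}$, let $\widehat\rho$ be the permutation of $I$ which acts as $\rho$ on registers $1,2,3$, as a copy of $\rho^{-1}$ on registers $4,5,6$, and trivially elsewhere. For $\epsilon\in\{0,1\}$, put $\theta_\epsilon(m,d,q)=(m,2d+\epsilon,q)$, and define a permutation $u$ of $I_{123}$ by
\begin{align*}
(1,\omega)\mapsto(1,\theta_0\omega),\quad (2,\omega)\mapsto(1,\theta_1\omega),\quad (3,\theta_0\omega)\mapsto(2,\omega),\quad (3,\theta_1\omega)\mapsto(3,\omega).
\end{align*}
Let $V=\langle\Sym(n),\widehat u\rangle$. For each $m\in\N$, fix also a permutation $\rho_m$ of $I_{123}$ which carries $I_{12}$ onto the column $\{(1,m,0)\}\times\N$.

\begin{lemm}\label{L:V}
The group $V$ commutes with every admissible element. If $S$ and $T$ are nonempty proper subsets of $\{1,\dots,n\}$, then some element of $V$ carries $I_S$ onto $I_T$.
\end{lemm}

\begin{proof}
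The generators of $V$ send each column to a column of the same type and respect the identifications with $\N$. This gives the first assertion. If $2\le |S|\le n-1$, we may permute the registers so that $1,2\in S$, $3\notin S$, and $\{4,5,6\}$ is either contained in $S$ or disjoint from $S$. Then $\widehat u(I_S)=I_{S\setminus\{2\}}$. By induction, $I_S$ and $I_T$ can both be carried onto the first register.
\end{proof}

For a unital ring $R$, let $\EL_n(R)$ be the group generated by the elementary matrices $e_{ij}(r)$, where $i\ne j$ and $r\in R$. Suppose that $R$ is finitely generated. Then $\EL_n(R)$ has property (T) \cite{EJ}, and the pair $(R^2\rtimes\EL_2(R),R^2)$ has relative property (T) \cite{Ka}. Since $R^n$ is a finite product of conjugates of $R^2$, it follows that $R^n\rtimes\EL_n(R)$ has property (T).

\begin{lemm}\label{L:K}
There is a ring $R$ of locally finite $\Omega\times\Omega$ matrices over $\F$, generated by $1$ and six other elements, closed under transposition, and containing the matrix units, such that
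\begin{align*}
K:=\F^{(I)}\rtimes\EL_n(R)
\end{align*}
is a Kazhdan group containing $V$ and all the $\widehat\rho_m$.
\end{lemm}

\begin{proof}
We use a standard packing device (compare \cite{OVW}). List as $b_0,b_1,\dots$ the matrix units and the $\Omega\times\Omega$ blocks of the permutation matrices of $u$ and of the $\rho_m$. Fix a bijection $\beta\colon\N\times\Omega\to\Omega$. Let $s$ and $t$ be the matrices of the injections $\omega\mapsto\beta(0,\omega)$ and $\beta(j,\omega)\mapsto\beta(j+1,\omega)$. Let $d$ be the block diagonal matrix with a copy of $b_j$ on $\beta(\{j\}\times\Omega)$. Then $b_j=(t^js)^\tp d\,(t^js)$, so the unital ring $R$ generated by $s,t,d$ and their transposes contains every $b_j$.

Since $R$ contains the matrix units, $\F^{(\Omega)}$ is a cyclic $R$-module. Hence $K$ is a quotient of $R^n\rtimes\EL_n(R)$ and has property (T). In characteristic two, the transposition $(i\ j)$ equals $e_{ij}(1)e_{ji}(1)e_{ij}(1)$. Finally, Whitehead's lemma gives $\mathrm{diag}(a,a^{-1})\in\EL_6(R)$ for every $a\in\mathrm{GL}_3(R)$, so $\widehat u$ and $\widehat\rho_m$ lie in $K$.
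\end{proof}

From now on $R$ and $K$ are fixed, and $K$ is regarded as a subgroup of $G$ in each setting.

\begin{defn}\label{D:bal}
An involution in $\Aut(X,\mu)$ is \emph{balanced} if its set of fixed points is null. An involution in $\Sym(\N)$ is \emph{balanced} if it fixes infinitely many points and moves infinitely many points. An involution in $\U(\ell^2)$ is \emph{balanced} if both of its eigenspaces are infinite dimensional.
\end{defn}

In each of the three groups, the balanced involutions form one conjugacy class. The transposition $(1\ 2)$ of registers is a balanced involution of $G^0_{12}$.

\begin{lemm}\label{L:eight}
Every element of $\Aut(X,\mu)$, $\Sym(\N)$, or $\U(\ell^2)$ is a product of exactly eight balanced involutions, and hence of four commutators.
\end{lemm}

\begin{proof}
Every element is a product of four involutions: three suffice in $\Aut(X,\mu)$ \cite{Ry}, two in $\Sym(\N)$, and four in $\U(\ell^2)$ \cite{HK}. Given an involution $t$, it is therefore enough to find a balanced involution $s$, commuting with $t$, such that $st$ is balanced.

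In $\Aut(X,\mu)$, write $X=\Fix(t)\sqcup E\sqcup tE$. Let $s$ be a fixed-point-free involution on each of $\Fix(t)$ and $E$, ignoring null pieces, and transport $s|_E$ to $tE$ by $t$. In $\Sym(\N)$, if $t$ has infinitely many $2$-cycles, let $s$ consist of an infinite and co-infinite set of them. Otherwise, let $s$ be a balanced involution of $\Fix(t)$. In $\U(\ell^2)$, let $s$ be balanced on an infinite dimensional eigenspace of $t$ and trivial on its orthogonal complement.

For the last assertion, note that a product of two conjugate involutions is a commutator.
\end{proof}

\begin{defn}\label{D:reg}
A group $\Lambda$ \emph{has registers} if it contains $\Sym(n)$ and is equipped with subgroups $\Lambda_S$, for $S\subseteq\{1,\dots,n\}$, such that
\begin{enumerate}
\item $\Lambda_S\subseteq\Lambda_T$ if $S\subseteq T$,
\item $\Lambda_S$ commutes with $\Lambda_T$ if $S\cap T=\emptyset$,
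\item $\Sym(S)\subseteq\Lambda_S$, and $\sigma\Lambda_S\sigma^{-1}=\Lambda_{\sigma(S)}$ for $\sigma\in\Sym(n)$.
\end{enumerate}
A subgroup $L$ of $\Lambda$ is \emph{local} if $L=\langle\Sym(n),L\cap\Lambda_{12}\rangle$.
\end{defn}

\section{A Kazhdan Group for All Actions}\label{S:main}

\subsection{Preliminary Lemmas}

Two Kazhdan subgroups need not generate a Kazhdan group. They do if they are local and share an element which compresses three registers into two.

\begin{lem}\label{L:glue}
Let $\Lambda$ have registers and be generated by two local Kazhdan subgroups $L$ and $L'$. Suppose that $L\cap L'$ contains an element $v$ with $v\Lambda_{123}v^{-1}=\Lambda_{12}$. Then $\Lambda$ is a Kazhdan group.
\end{lem}

\begin{proof}
Consider an affine isometric action of $\Lambda$ on a real Hilbert space. Put
\begin{align*}
H=L'\cap\Lambda_{12},\qquad H^+=L'\cap\Lambda_{123}=v^{-1}Hv\supseteq H.
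\end{align*}
The closed affine subspace $C=\Fix(H)$ is nonempty, because $L'$ has a fixed point. Choose a point $\eta$ fixed by $L$, and let $\xi$ be the point of $C$ nearest to $\eta$. By uniqueness of the nearest point,
\begin{align}\label{E:nearest}
k\in L\ \text{ and }\ kC\subseteq C\quad\Longrightarrow\quad k\xi=\xi.
\end{align}

We have $v^{-1}C=\Fix(H^+)\subseteq C$. Hence $\xi=v^{-1}\xi$ by \eqref{E:nearest}, and so $H^+$ fixes $\xi$. The group $L\cap\Lambda_{\{3,\dots,n\}}$ commutes with $H$, so it preserves $C$, and it too fixes $\xi$ by \eqref{E:nearest}. The first of these two groups contains $(1\ 2)$ and $(2\ 3)$, and the second contains $(i\ \ i+1)$ for $3\le i<n$. Thus $\Sym(n)$ fixes $\xi$.

It follows that $L'=\langle\Sym(n),H\rangle$ fixes $\xi$. Since $L\cap\Lambda_{12}$ is conjugate under $\Sym(n)$ to $L\cap\Lambda_{34}$, the group $L$ fixes $\xi$ as well.
\end{proof}

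\begin{lem}\label{L:two}
Let $\Lambda$ have registers, and let $a_1,\dots,a_{18}\in\Lambda_{123}$ be involutions. If $\Lambda$ is generated by $\Sym(n)$ and the commutators $[a_i,a_j]$, then $\Lambda$ is generated by two elements.
\end{lem}

\begin{proof}
Let $x$ be the cycle $(1\ 2\ \cdots\ n)$, and put
\begin{align*}
p=\prod_{i=1}^{18}x^{3i}a_ix^{-3i},\qquad y=(1\ 2\ 3)\,p.
\end{align*}
The $i$th factor of $p$ lies in $\Lambda_{B_i}$, where $B_i=\{3i+1,3i+2,3i+3\}$. Thus $p$ is an involution commuting with $(1\ 2\ 3)$, so $y^3=p$ and $y^4=(1\ 2\ 3)$. As $n$ is even, $x$ and $(1\ 2\ 3)$ generate $\Sym(n)$.

Given $i$ and $j$, choose $\sigma\in\Sym(n)$ which agrees with $x^{3(i-j)}$ on $B_j$ and sends the other seventeen blocks into $\{58,\dots,120\}$. By Definition \ref{D:reg}, the effect of conjugation by a permutation on $\Lambda_{B_j}$ depends only on the restriction of that permutation to $B_j$. The blocks occupied by $p$ and by $\sigma p\sigma^{-1}$ overlap only in $B_i$, and therefore
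\begin{align*}
[p,\sigma p\sigma^{-1}]=x^{3i}[a_i,a_j]x^{-3i}.
\end{align*}
Hence $\Lambda=\langle x,y\rangle$.
\end{proof}

\subsection{Lemmas on Factoring Transformations}

In the next three lemmas, $X=\prod_{i\in\N}X_i$, where the $X_i$ are finite sets with at least two elements and every cardinality $\ge2$ occurs infinitely often. The measure $\mu$ is the product of the uniform measures. We call the indices $i$ \emph{digits}, and write $X_A=\prod_{i\in A}X_i$ and $[p]=\{0,\dots,p-1\}$.

An element of $\Aut(X,\mu)$ \emph{ignores} $A\subseteq\N$ if it has the form $g\times\id$ on $X_{\N\setminus A}\times X_A$. It is \emph{thin} if it ignores an infinite set. Let $P_p=\Sym(X_{[p]})\subseteq\Aut(X,\mu)$. Elements of $\bigcup_pP_p$ are \emph{finitary}. For $p\le q$, we say that $g'\in P_q$ \emph{extends} $g\in P_p$ if the projection $X_{[q]}\to X_{[p]}$ intertwines $g'$ and $g$. This relation respects products and inverses. A sequence of successive extensions $g_m\in P_{p_m}$ with $p_m\to\infty$ converges to a measure-preserving homeomorphism of $X$. Such a limit is called \emph{triangular}.

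\begin{lem}\label{L:tri}
Every triangular map is a product of ten thin maps.
\end{lem}

\begin{proof}
We first describe a procedure which builds successive extensions $a_m\in P_{q_m}$ and $b_m\in P_{q_m}$, starting from $q_0=0$. At step $m$, it receives an arbitrary extension $g\in P_p$ of $b_ma_mb_m^{-1}$, with $p>q_m$, and arranges that $b_{m+1}a_{m+1}b_{m+1}^{-1}$ extends $g$. It maintains a set $A_m\subseteq[q_m]$ such that $a_m$ ignores $A_m$ and $b_m$ leaves the values of the digits in $A_m$ unchanged.

Put $D_m=[p]\setminus[q_m]$. For $\omega\in X_{[q_m]}$ and $t\in X_{D_m}$, we can write
\begin{align*}
g(\omega,t)=(b_ma_mb_m^{-1}\omega,\ \pi_\omega t),\qquad \pi_\omega\in\Sym(X_{D_m}).
\end{align*}
Let $Q$ be the finite group of all functions $X_{A_m}\to\Sym(X_{D_m})$, with the pointwise product. Choose a digit $i\ge p$ with $|X_i|=|Q|$, and identify $X_i$ with $Q$. Take \emph{any} $q_{m+1}\ge i+2$, and let $A_{m+1}$ consist of $A_m$ and all digits in $[q_{m+1}]\setminus[p]$ other than $i$.

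Write points of $X_{[q_m]}$ as $(y,\alpha)$, where $\alpha\in X_{A_m}$ and $y$ lists the other digits. Define $\gamma_y\in Q$ by $\gamma_y(\alpha)=\pi_{b_m(y,\alpha)}$. For $z\in X_i=Q$, set
\begin{align*}
a_{m+1}\big((y,\alpha),t,z\big)&=\big(a_m(y,\alpha),\ t,\ \gamma_yz\big),\\
b_{m+1}\big((y,\alpha),t,z\big)&=\big(b_m(y,\alpha),\ z(\alpha)t,\ z\big),
\end{align*}
with both maps ignoring $A_{m+1}\setminus A_m$. The requirements on $A_{m+1}$ hold. If $\omega=b_m(y,\alpha)$, then applying $b_{m+1}^{-1}$, $a_{m+1}$, and $b_{m+1}$ in turn gives
\begin{align*}
(\omega,t,z)\mapsto\big((y,\alpha),z(\alpha)^{-1}t,z\big)\mapsto\big(a_m(y,\alpha),z(\alpha)^{-1}t,\gamma_yz\big)\mapsto\big(b_ma_mb_m^{-1}\omega,\pi_\omega t,\gamma_yz\big).
\end{align*}
So $b_{m+1}a_{m+1}b_{m+1}^{-1}$ extends $g$.

After infinitely many steps we obtain triangular maps $a$ and $b$. The map $a$ ignores the infinite set $\bigcup_mA_m$. The map $b$ changes only the blocks $D_m$, and it permutes each $X_{D_m}$ according to digits which lie in none of these blocks. Separating even and odd $m$ writes $b$ as a product of two thin maps. Hence the output $bab^{-1}$ of the procedure is a product of five thin maps, whatever the inputs were.

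Now let $\tau$ be triangular, and let $\mathcal P$ be the infinite set of $q$ for which $\tau$ induces a permutation $\tau^{(q)}$ of $X_{[q]}$. Note that $0\in\mathcal P$. We run two copies of the procedure, with outputs $\sigma$ and $\sigma'$, always choosing the new length in $\mathcal P$. Begin by giving the first copy the identity of $P_1$.

Suppose that $\sigma$ has been built up to length $q$ and $\sigma'$ up to length $q'<q$, that $\sigma^{(q)}$ extends a permutation $\sigma^{(q')}$, and that $\sigma^{(q')}\sigma'^{(q')}=\tau^{(q')}$. This holds initially with $q'=0$. Then $(\sigma^{(q)})^{-1}\tau^{(q)}$ extends $\sigma'^{(q')}$, and we give it to the second copy. This builds $\sigma'$ up to a length $q''>q$, with $\sigma^{(q)}\sigma'^{(q)}=\tau^{(q)}$. Next, $\tau^{(q'')}(\sigma'^{(q'')})^{-1}$ extends $\sigma^{(q)}$, and we give it to the first copy. Alternating in this way, we obtain $\tau=\sigma\sigma'$.
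\end{proof}

Fix four disjoint infinite sets $A,B,C,D$ of digits $i$ with $|X_i|=2$, and identify these $X_i$ with $\{0,1\}$.

\begin{lem}\label{L:patch}
Let $C_1,C_2,\ldots\subseteq C$ be disjoint sets with $|C_m|=m$, and let $Z_m$ be the set of points which vanish on $C_m$. Let $e_0=\id$, and for $m\ge1$ let $e_m$ be a finitary map ignoring $\bigcup_{l\ge m}C_l$. Put $m(x)=\max(\{0\}\cup\{m\mid x\in Z_m\})$. Then $c(x)=e_{m(x)}(x)$ defines an element of $\Aut(X,\mu)$ which is a product of three thin maps.
\end{lem}

\begin{proof}
Since $\mu(Z_m)=2^{-m}$, the number $m(x)$ is defined almost everywhere. The set $\{x\mid m(x)=m\}$ depends only on the digits in $\bigcup_{l\ge m}C_l$, so $e_m$ preserves it. Thus $c\in\Aut(X,\mu)$.

For each $m$, choose $p$ with $e_m\in P_p$, and let $s_m$ be an involution exchanging the digits in $A\cap[p]$ with equally many digits in $B\setminus[p]$. Then $s_m$ ignores $C\cup D$, and $s_me_ms_m$ ignores $A$. It follows that $s(x)=s_{m(x)}(x)$ is a measure-preserving involution ignoring $D$, and that $scs$ ignores $A$. Now write $c=s(scs)s$.
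\end{proof}

\begin{lem}\label{L:thin}
Every element of $\Aut(X,\mu)$ is a product of $46$ thin maps.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the set of products $\sigma c\sigma'$, where $\sigma,\sigma'$ are triangular and $c$ is as in Lemma \ref{L:patch}. We show that $\mathcal D$ is comeager in the Polish group $\Aut(X,\mu)$, taken with the weak topology. This suffices: for each $g$, the sets $\mathcal D$ and $g\mathcal D^{-1}$ then meet, so $g\in\mathcal D\mathcal D$, and each element of $\mathcal D$ is a product of $23$ thin maps.

For $\omega\in X_{[p]}$, let $\langle\omega\rangle\subseteq X$ be the corresponding cylinder. Define a doubly stochastic matrix by
\begin{align*}
M_p(g)(\omega,\omega')=\mu\big(\langle\omega\rangle\cap g^{-1}\langle\omega'\rangle\big)\big/\mu(\langle\omega\rangle).
\end{align*}
The maps $M_p$ generate the weak topology. We need two facts about them.
\begin{enumerate}[label=(\alph*)]
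\item Every rational doubly stochastic matrix indexed by $X_{[p]}$ equals $M_p(e)$ for a finitary $e$ which ignores $C\setminus[p]$. Indeed, by the Birkhoff--K\H{o}nig theorem it is the average of a list of $N\ge2$ permutation matrices. Choose a digit outside $C\cup[p]$ with $N$ values, and let its value select the permutation to be applied. In particular, the finitary maps are dense.\label{F:a}
\item If $g,g'\in P_q$, $q\ge p$, and $M_p(g)=M_p(g')$, then $g=\beta g'\beta'$ for some $\beta,\beta'\in P_q$ extending the identity of $P_p$. Indeed, let $\beta'$ carry $\langle\omega\rangle\cap g^{-1}\langle\omega'\rangle$ onto $\langle\omega\rangle\cap g'^{-1}\langle\omega'\rangle$ for all $\omega,\omega'$, and put $\beta=g(g'\beta')^{-1}$.\label{F:b}
\end{enumerate}

In the Banach--Mazur game, two players alternately choose nonempty open sets $U_0\supseteq W_0\supseteq U_1\supseteq W_1\supseteq\cdots$. The set $\mathcal D$ is comeager if the second player can ensure that $\bigcap_mW_m\subseteq\mathcal D$ \cite[Theorem 8.33]{Ke}. Fix a compatible metric. In round $m$, the second player will have an integer $p_m$ and elements $\sigma_m,c_m,\sigma'_m\in P_{p_m}$ with
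\begin{align*}
g_m:=\sigma_mc_m\sigma'_m\in U_m.
\end{align*}
To start, let $\sigma_0$ be a finitary element of $U_0$, and let $c_0=\sigma'_0=\id$.

Put $\delta=2^{-m-1}$. The second player chooses an open neighborhood $W_m\subseteq U_m$ of $g_m$, of diameter less than $\delta$, such that
\begin{align*}
M_{p_m}(\sigma_m^{-1}g\sigma_m'^{-1})\ge(1-\delta)M_{p_m}(c_m)\qquad\text{entrywise, for all } g\in W_m.
\end{align*}
After $U_{m+1}$ is played, pick a finitary $g_{m+1}\in U_{m+1}$. Then
\begin{align}\label{E:matrix}
M_{p_m}(\sigma_m^{-1}g_{m+1}\sigma_m'^{-1})=(1-\delta)M_{p_m}(c_m)+\delta M'
\end{align}
for a rational doubly stochastic matrix $M'$. Use \ref{F:a} to write $M'=M_{p_m}(e_{m+1})$. Choose $C_{m+1}\subseteq C\setminus[p_m]$ with $m+1$ elements, and let $c_{m+1}$ equal $e_{m+1}$ on $Z_{m+1}$ and $c_m$ elsewhere. Both $e_{m+1}$ and $c_m$ ignore $C_{m+1}$, and $\mu(Z_{m+1})=\delta$. So $c_{m+1}$ is a finitary map and $M_{p_m}(c_{m+1})$ is the matrix in \eqref{E:matrix}.

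Take $p_{m+1}>p_m$ with $C_{m+1}\subseteq[p_{m+1}]$ and $g_{m+1},c_{m+1}\in P_{p_{m+1}}$. By \ref{F:b}, we have $\sigma_m^{-1}g_{m+1}\sigma_m'^{-1}=\beta c_{m+1}\beta'$. Put $\sigma_{m+1}=\sigma_m\beta$ and $\sigma'_{m+1}=\beta'\sigma'_m$. These extend $\sigma_m$ and $\sigma'_m$, and the description of the strategy is complete.

In any play, $\sigma_m$ and $\sigma'_m$ converge to triangular maps $\sigma$ and $\sigma'$. The sets $C_m$ and maps $e_m$ satisfy the hypotheses of Lemma \ref{L:patch}, and the resulting map $c$ agrees with $c_m$ outside $\bigcup_{l>m}Z_l$. Hence $g_m\to\sigma c\sigma'\in\mathcal D$. No other point can lie in $\bigcap_mW_m$.
\end{proof}

We now return to the groups $G$ and $K$ of Section \ref{S:def}. Let $\mathcal C$ be the conjugacy class of $(1\ 2)$ in $G^0_{12}$.

\begin{lem}\label{L:factor}
There are $k_1,\dots,k_N\in K$ such that, in each of the three settings,
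\begin{align*}
G=(k_1\mathcal Ck_1^{-1})(k_2\mathcal Ck_2^{-1})\cdots(k_N\mathcal Ck_N^{-1}).
\end{align*}
\end{lem}

\begin{proof}
Call a subset of $G$ \emph{bounded} if it lies in a finite product of subgroups $kG^0_{12}k^{-1}$ with $k\in K$. Finite unions, finite products, and $K$-conjugates of bounded sets are bounded. It is enough to show that $G$ is bounded in each setting. Indeed, we can then concatenate the three lists of conjugating elements and use the equality $G^0_{12}=\mathcal C^8$ from Lemma \ref{L:eight}.

First, $G_{12}$ is bounded. This is trivial in (M). In (U), fix distinct nonzero $a,b\in\F^{(I_{12})}$. Given $g\in G_{12}$, some element of $G^0_{12}$ moves $g\delta_0$ into the span of $\delta_0$ and $\delta_b$. Some element of $G_{12}$ fixing $\delta_a$ then moves it to $\delta_0$. Thus $G_{12}=G^0_{12}(\tau G^0_{12}\tau^{-1})G^0_{12}$, where $\tau\in K$ is translation by $a$. The same argument, with points in place of vectors, works in (P). By Lemma \ref{L:V}, it follows that $G_S$ is bounded for every proper subset $S$ of $\{1,\dots,n\}$.

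\emph{Setting} (M). Partition the digits of $X$ into infinite sets $N_1,\dots,N_n$, and identify the measure space of the $i$th register with $X_{N_i}$. A thin map $g$ ignores an infinite subset $A'$ of some $N_i$. Fix $j\ne i$. Since all standard atomless probability spaces are isomorphic, there is $w\in G_{\{i,j\}}$ which is the product of isomorphisms
\begin{align*}
X_{A'}\to X_{N_i}\qquad\text{and}\qquad X_{(N_i\setminus A')\cup N_j}\to X_{N_j}.
\end{align*}
Then $wgw^{-1}$ ignores $N_i$, so it lies in $G_S$ for $S=\{1,\dots,n\}\setminus\{i\}$. Hence the set of thin maps is bounded, and so is $G$ by Lemma \ref{L:thin}.

\emph{Settings} (P) \emph{and} (U). Write $\F^{(I)}=Y_1\times Y_2\times Y_3$, where $Y_1$ and $Y_2$ correspond to the first two registers and $Y_3$ to the rest. We have seen that the elements acting on only two of these three factors form a bounded set. For $E\subseteq\F^{(I)}$, let $G[E]$ be the subgroup of $G$ acting trivially outside $E$ in (P), and on $\ell^2(E)^\perp$ in (U).

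The group $G[Y_1\times\{0\}\times\{0\}]$ is bounded. To see this, take $a,b\in G_{\{1\}}$. Let $\bar a$ act as $a$ on the first factor when $y_2=0$, and trivially otherwise. Let $\bar b$ act as $b$ on the first factor when $y_3=0$, and trivially otherwise. Each of $\bar a,\bar b$ acts on two factors, and $[\bar a,\bar b]$ acts as $[a,b]$ on $Y_1\times\{0\}\times\{0\}$ and trivially elsewhere. Lemma \ref{L:eight} now gives the assertion.

Next, let $E\subseteq Y_1$ be infinite and co-infinite. Some permutation of $Y_1\times Y_2$ carries $E\times Y_2$ onto $E\times\{0\}$, and some permutation of $Y_1\times Y_3$ carries $E\times Y_3$ onto $Y_1\times\{0\}$. Their composition conjugates $G[E\times Y_2\times Y_3]$ onto the group of the previous paragraph. So $G[E\times Y_2\times Y_3]$ is bounded. Partitioning $Y_1$ into three infinite sets, we obtain a partition $\F^{(I)}=E_1\sqcup E_2\sqcup E_3$ into infinite sets for which $G[E_1\cup E_2]$ and $G[E_2\cup E_3]$ are bounded.

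Let $g\in G$ be a balanced involution. In (U), put $H_i=\ell^2(E_i)$. Choose inductively an orthonormal sequence $(\xi_j)$ of $g$-fixed vectors whose projections to $H_1\oplus H_2$ are pairwise orthogonal. After passing to a subsequence, the closed span of these projections has infinite codimension in $H_1\oplus H_2$. Some $a\in G[E_1\cup E_2]$ therefore moves this span into $H_2$, so that $a\xi_j\in H_2\oplus H_3$ for all $j$. Some $b\in G[E_2\cup E_3]$ carries the closed span of the $a\xi_{2j}$ onto $H_3$. Then
\begin{align*}
(ba)g(ba)^{-1}\in G[E_1\cup E_2].
\end{align*}
In (P), take distinct fixed points $\xi_j$ of $g$ which omit infinitely many points of $E_1\cup E_2$, and choose permutations $a$ and $b$ in the same way. Thus the set of balanced involutions is bounded, and so is $G$ by Lemma \ref{L:eight}.
\end{proof}

\subsection{Main Results}

Form the direct product $\Pi$ of copies of $G$, with one copy for each of the three settings and each admissible element $h$ in that setting. Embed $K$ diagonally in $\Pi$. For $k\in K$, let $k'\in\Pi$ be the element whose component at $h$ is $hkh^{-1}$. Define
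\begin{align*}
K'=\{k'\mid k\in K\},\qquad \Lambda=\langle K,K'\rangle.
\end{align*}
The coordinate projections give homomorphisms $\pi_h\colon\Lambda\to G$ with $\pi_h(k)=k$ and $\pi_h(k')=hkh^{-1}$.

\begin{lem}\label{L:Lambda}
The group $\Lambda$ is a Kazhdan group generated by two elements.
\end{lem}

\begin{proof}
Let $\Lambda_S$ consist of the elements of $\Lambda$ all of whose components lie in $G_S$. With these subgroups, $\Lambda$ has registers. By Lemma \ref{L:V}, $k'=k$ for $k\in V$. So $K\cap K'$ contains $\Sym(n)$ and an element $v$ with $v(I_{123})=I_{12}$, and hence $v\Lambda_{123}v^{-1}=\Lambda_{12}$. The group $K$ is generated by $\Sym(n)$, the matrices $e_{12}(r)$, and the translations in the first register, so it is local. Admissible elements normalize $G_{12}$, so $K'$ is local too. Both are Kazhdan groups by Lemma \ref{L:K}, and Lemma \ref{L:glue} shows that $\Lambda$ is a Kazhdan group.

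Let $R_0$ consist of $1$ and the six generators of $R$. Fix $\omega\in\Omega$, and let $\tau_i\in K$ be translation by the basis vector at $(i,\omega)$. By the relation $[e_{ij}(r),e_{jl}(s)]=e_{il}(rs)$ for distinct $i,j,l$, and because $R$ contains the matrix units, $K$ is generated by $\Sym(n)$ together with
\begin{align*}
e_{13}(r)=[e_{12}(r),e_{23}(1)]\quad(r\in R_0),\qquad \tau_1=[e_{12}(1),\tau_2].
\end{align*}
These commutators involve nine involutions in $\Lambda_{123}$. Together with their images in $K'$, they satisfy the hypotheses of Lemma \ref{L:two}.
\end{proof}

\begin{lem}\label{L:words}
There are $w_0,w_1,\ldots\in\Lambda$ with the following property. In each setting, for every sequence $(g_j)_{j\in\N}$ in $G$, there is an admissible $h$ such that $\pi_h(w_j)=g_j$ for all $j$.
\end{lem}

\begin{proof}
For $m\in\N$, put
\begin{align*}
t_m=\widehat\rho_m\,(1\ 2)\,\widehat\rho_m^{\,-1}\in K,\qquad f_m=\widehat\rho_m^{\,-1}\,t_m'\,\widehat\rho_m\in\Lambda.
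\end{align*}
The element $t_m$ acts only on the column $\widehat\rho_m(I_{12})$, which has type $m$. Let $h$ be the admissible element defined by a sequence $(h_m)$, and regard $h_m$ as acting on this one column. Then $ht_mh^{-1}=h_mt_mh_m^{-1}$, and so
\begin{align*}
\pi_h(f_m)=\bar h_m\,(1\ 2)\,\bar h_m^{-1},\qquad\text{where }\bar h_m=\widehat\rho_m^{\,-1}h_m\widehat\rho_m.
\end{align*}
The $\bar h_m$ range independently over $G^0_{12}$. Hence $(\pi_h(f_m))_{m\in\N}$ can be any sequence in $\mathcal C$. With $k_1,\dots,k_N$ as in Lemma \ref{L:factor}, the elements
\begin{align*}
w_j=(k_1f_{jN+1}k_1^{-1})(k_2f_{jN+2}k_2^{-1})\cdots(k_Nf_{jN+N}k_N^{-1})
\end{align*}
have the required property.
\end{proof}

\begin{thm}\label{T:main}
Every countable group $\Gamma$ embeds in a two-generator Kazhdan group $\widetilde\Gamma$ such that every homomorphism from $\Gamma$ to $\Aut(X,\mu)$, $\Sym(\N)$, or $\U(\ell^2)$ extends to $\widetilde\Gamma$. If $\Gamma$ is finitely presented, then $\widetilde\Gamma$ can be taken finitely presented.
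\end{thm}

\begin{proof}
Choose a presentation of $\Gamma$ whose generators $\gamma_j$ are indexed by a subset of $\N$. Let $\widetilde\Gamma$ be the quotient of $\Lambda$ obtained by imposing the relations of this presentation on the corresponding elements $w_j$. It is a two-generator Kazhdan group by Lemma \ref{L:Lambda}, and $\gamma_j\mapsto w_j$ induces a homomorphism $\iota\colon\Gamma\to\widetilde\Gamma$.

Let $\alpha\colon\Gamma\to G$ be a homomorphism in any of the three settings. Lemma \ref{L:words} gives $h$ with $\pi_h(w_j)=\alpha(\gamma_j)$ for each generator $\gamma_j$. Then $\pi_h$ kills the imposed relations, so it induces $\widetilde\alpha\colon\widetilde\Gamma\to G$ with $\widetilde\alpha\circ\iota=\alpha$. Applying this to a faithful action of $\Gamma$ on a countably infinite set shows that $\iota$ is injective.

By Shalom's theorem \cite[Theorem 6.7]{Sh1}, a Kazhdan group with a given finite generating set is a quotient of a finitely presented Kazhdan group on the same generators. In the argument above, we may replace $\Lambda$ by such a two-generator cover and the $w_j$ by lifts. If the presentation of $\Gamma$ is finite, the resulting $\widetilde\Gamma$ is finitely presented.
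\end{proof}

Writing the $w_j$ as words in the two generators of $\Lambda$ answers Schreier's problem for $\Aut(X,\mu)$, with words which do not depend on the given sequence.

\begin{cor}\label{C:Galvin}
There are words $w_j(x,y)$, $j\in\N$, such that every sequence $(g_j)$ in $\Aut(X,\mu)$ has the form $g_j=w_j(S,T)$ for some $S,T\in\Aut(X,\mu)$ which generate a Kazhdan group. The same words work for $\Sym(\N)$ and $\U(\ell^2)$.
\end{cor}

Recall from \cite{CJ} that a II$_1$ factor $M$ has property (T) if there are a finite set $F\subseteq M$ and $\delta>0$ such that every Hilbert $M$-bimodule containing a unit vector $\xi$ with $\max_{x\in F}\|x\xi-\xi x\|<\delta$ contains a nonzero central vector.

\begin{cor}\label{C:factor}
Let $\mathcal R$ be a countable measure-preserving equivalence relation on a standard atomless probability space $(X,\mu)$. Then $L(\mathcal R)$ is contained in a \textup{II}$_1$ factor with property \textup{(T)} in which $L^\infty(X)$ is still a Cartan subalgebra. This factor has the form $L(\mathcal S)$ for an ergodic relation $\mathcal S\supseteq\mathcal R$ on $X$. If $\mathcal R$ is ergodic, the inclusion is irreducible.
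\end{cor}

\begin{proof}
Identify $X$ with $\F^I$. By \cite{FM}, $\mathcal R$ is the orbit relation of a countable subgroup of $G$, and by Lemma \ref{L:words} this subgroup lies in some $\pi_h(\Lambda)$. Let $\mathcal S$ be the orbit relation of $\pi_h(\Lambda)$. It is ergodic, since $K$ contains all finitely supported translations. So $M=L(\mathcal S)$ is a II$_1$ factor, generated by its Cartan subalgebra $A=L^\infty(X)$ and the canonical unitaries $u_\lambda$, $\lambda\in\Lambda$.

The characters $\chi_a$ of $X$, for $a\in\F^{(I)}$, generate $A$. For $k\in\EL_n(R)$, we have $u_k\chi_au_k^*=\chi_{k^\dagger a}$, where $k^\dagger=(k^{-1})^\tp$. Since $R$ is closed under transposition, $k\mapsto k^\dagger$ is an automorphism of $\EL_n(R)$. Hence the $\chi_a$ and these $u_k$ generate a quotient of the Kazhdan group $K$.

Let unitaries act by conjugation on a Hilbert $M$-bimodule. By the previous paragraph, a unit vector which nearly commutes with a suitable finite set is close to an $A$-central vector, uniformly over all bimodules. The subspace of $A$-central vectors is invariant under the $u_\lambda$. Enlarge the finite set by a Kazhdan set for $\Lambda$, and take $\delta$ small enough. Property (T) of $\Lambda$ then gives a nonzero $\Lambda$-invariant vector in this subspace, and such a vector is $M$-central. Thus $M$ has property (T).

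Finally, $L(\mathcal R)'\cap M\subseteq A'\cap M=A$, so this relative commutant consists of the $\mathcal R$-invariant functions.
\end{proof}

\end{document}
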